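# A short proof that the Σ₂ theories of the arithmetic and hyperarithmetic degrees as upper semilattices are decidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barnes characterized the finite extension-of-embeddings problems that are always solvable in the arithmetic degrees and in the hyperdegrees. He deduced that the Σ₂ theories of these upper semilattices are decidable. We give a short proof. A single Baire topology does all the coding, and forcing is analysed only for arithmetic formulas. The hyperarithmetic case is then deduced from the arithmetic case by means of descending sequences of degrees. The proof needs no infinitary forcing language, no models of set theory, and no argument for preserving $\omega_1^{CK}$.

## 1. Introduction

Let $\mathcal D_a$ and $\mathcal D_h$ be the arithmetic and the hyperarithmetic degrees. A *USL* is an upper semilattice with least element, in the language $\{\le,\vee,0\}$. A USL $N$ is an *end extension* of a sub-USL $M$ if $M$ is downward closed in $N$.

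**Theorem 1** (Barnes [1]). *Let $\mathcal D$ be $\mathcal D_a$ or $\mathcal D_h$.*

*(a) For finite USLs $M\subseteq N$, every embedding of $M$ into $\mathcal D$ extends to an embedding of $N$ if and only if $N$ is an end extension of $M$.*

*(b) The $\Sigma_2$ theory of $(\mathcal D;\le,\vee,0)$ is decidable.*

The main work is the following extended Posner–Robinson theorem, which we prove in its full countable form.

**Theorem 2** (Barnes [1]). *Let $\mathcal D$ be $\mathcal D_a$ or $\mathcal D_h$, and let $\mathbf a,\mathbf b\in\mathcal D$. Suppose we are given at most countably many degrees $\mathbf e_j$ and pairs of degrees $(\mathbf c_i,\mathbf d_i)$ such that, for each $i$,*

$$\mathbf d_i\not\le\mathbf c_i\quad\text{and}\quad(\mathbf a\not\le\mathbf c_i\ \text{ or }\ \mathbf d_i\not\le\mathbf b\vee\mathbf c_i).$$

*Then some $\mathbf g$ satisfies $\mathbf b\le\mathbf a\vee\mathbf g$, $\ \mathbf d_i\not\le\mathbf c_i\vee\mathbf g$ for all $i$, and $\mathbf g\not\le\mathbf e_j$ for all $j$.*

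### Previous work

Jockusch and Slaman [9] proved the corresponding results for the Turing degrees. The reduction of Theorem 1 to Theorem 2 and initial segment results is theirs. Kjos-Hanssen and Shore [11] decided the two-quantifier theory of $\mathcal D_h$ as a partial order.

The only earlier proof of Theorems 1 and 2 that I know is Barnes's. It uses two versions of Kumabe–Slaman forcing [15], according to whether $\mathbf a\le\mathbf c_i$. For each version it analyses the forcing of recursive infinitary formulas by transfinite induction, and it analyses splittings separately. It then preserves each relevant $\omega_1^C$ by forcing over nonstandard $\omega$-models of set theory. Finally it interleaves these constructions with the coding of $\mathbf b$.

Later related work uses comparable machinery. Barnes's treatment of the hyperdegrees below Kleene's $\mathcal O$ [2] uses a ramified forcing language. The Posner–Robinson theorem for hyperjumps, due to Slaman and presented by Jananthan and Simpson [7], uses Kumabe–Slaman forcing over nonstandard $\omega$-models.

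### What is new

The theorems are not new. The proof is, in three respects.

1. **The coding is generic.** One topology serves all the pairs $(\mathbf c_i,\mathbf d_i)$ and both reducibilities. Every requirement of Theorem 2, including $\mathbf b\le\mathbf a\vee\mathbf g$, holds on a comeager set. There are no constructions to interleave and no coding to protect.
2. **There is one definability lemma.** Lemma 4 concerns only arithmetic formulas. Cone avoidance follows from it in a few lines, with no analysis of splittings.
3. **The arithmetic case implies the hyperarithmetic case.** Hyperarithmetic reducibility can be characterized by descending sequences of degrees. Joining such a sequence with a generic and taking double jumps gives another such sequence. This observation replaces both the transfinite forcing and the models of set theory.

The topology combines Jensen–Solovay almost disjoint coding [8] with Miller's eventually different forcing [13], whose topological form is studied in [12]. The idea of applying compactness to side conditions of a fixed size comes from Miller and from Kumabe and Slaman. Our decoding is $\Pi^0_2$ where Barnes's is recursive, which makes no difference in $\mathcal D_a$ or $\mathcal D_h$.

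### Quoted results and notation

Like Barnes, we quote the initial segment theorems. They are used only for the "only if" half of Theorem 1(a) and for the decision procedure.

**(IS)** *Every finite lattice is isomorphic to an initial segment of $\mathcal D_a$* (M. Simpson [16]) *and to an initial segment of $\mathcal D_h$* (Kjos-Hanssen and Shore [11]).

Everything else we quote is textbook material and is stated where it is used.

A *real* is an element of $2^\omega$, identified with a subset of $\omega$. Countable sequences of finite objects or of reals are coded as reals in the usual way. We write $\Phi_e^Y$ for the $e$th partial $Y$-recursive function and $Y'$ for the Turing jump of $Y$. We write

$$X\ll Y\quad\text{if every set arithmetic in }X\text{ is recursive in }Y.$$

## 2. The topology

Fix reals $A$ and $B$ until the end of Section 4, and put

$$E=\{0^\omega\}\cup\{0^n1{}^\frown A: n\in B\}.$$

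This is a closed subset of $2^\omega$.

Let $\mathcal G$ be the set of infinite sequences $G=(G(0),G(1),\dots)$ of finite binary strings. A *stem* is a finite sequence of finite binary strings. A stem or an element of $\mathcal G$ *hits* a real $Z$ *at* $k$ if its entry in position $k$ is $Z{\restriction}k$. A string of length $k+1$ in position $k$ hits nothing. We call such entries *padding*.

A *condition* is a pair $(s,F)$, where $s$ is a stem and $F$ is a finite, possibly empty, tuple of reals **outside $E$**. Define

$$[s,F]=\{G\supset s: G\text{ hits no member of }F\text{ at any }k\ge|s|\},$$

$$T(s,F)=\{\text{stems }t\supseteq s: t\text{ hits no member of }F\text{ at any }k\ge|s|\}.$$

Each $[s,F]$ is nonempty, by padding, and is closed in the usual product topology. For conditions $(s,F)$ and $(t,K)$ with $|s|\le|t|$,

$$[s,F]\cap[t,K]=\begin{cases}[t,F{}^\frown K]&\text{if }t\in T(s,F),\\ \emptyset&\text{otherwise.}\end{cases}\tag{1}$$

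So the sets $[s,F]$ form a basis for a topology that refines the product topology. From now on, *open*, *dense* and *meager* in $\mathcal G$ refer to this new topology. "For generic $G$" means "for all $G$ in some comeager set".

We note one consequence of (1).

**(∗)** *Every nonempty open $U\subseteq[s,F]$ includes a set $[t,K]$ with $t\in T(s,F)$ and $|t|>|s|$.*

Indeed, take $G\in[u,K]\subseteq U$ and let $t$ be an initial segment of $G$ longer than both $s$ and $u$.

**Lemma 3.** *The space $\mathcal G$ is a Baire space, and its countable subsets are meager. For generic $G$ we have $B\le_a A\oplus G$.*

*Proof.* Given a nonempty open set and dense open sets $U_n$, use (∗) to choose, inside the given set, decreasing sets $[s_n,F_n]\subseteq U_n$ with strictly increasing stems. Then $\bigcup_n s_n$ lies in all of them. So $\mathcal G$ is a Baire space. Singletons are closed, and they are not open because padding can be chosen in more than one way. So countable sets are meager.

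Next we show that, for each fixed real $Z$ and for generic $G$,

$$Z\in E\iff G\text{ hits }Z\text{ infinitely often}.$$

If $Z\notin E$, then $Z$ can be added to the tuple of any condition. So the $G$ that hit $Z$ only finitely often include a dense open set.

If $Z\in E$, then for each $m$ the open set of $G$ that hit $Z$ at some $k\ge m$ is dense. To see this, let $(s,F)$ be a condition. Since $Z$ does not occur in $F$, there is $k\ge m,|s|$ such that $Z{\restriction}k$ is not an initial segment of any member of $F$. Pad $s$ to length $k$ and append $Z{\restriction}k$. The resulting stem lies in $T(s,F)$.

Apply this to the countably many reals $0^n1{}^\frown A$. For generic $G$ and all $n$, we have $n\in B$ if and only if $G$ hits $0^n1{}^\frown A$ infinitely often. ∎

Let $P\subseteq\mathcal G$ be Borel, and write $\neg P$ for its complement. A condition $p$ *forces* $P$, written $p\Vdash P$, if $[p]\setminus P$ is meager. A stem $s$ *favors* $P$ if some condition with stem $s$ forces $P$. We need two rules:

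$$p\Vdash\textstyle\bigcap_m P_m\iff p\Vdash P_m\text{ for all }m,\tag{2}$$

$$(s,F)\Vdash\neg P\iff\text{no }t\in T(s,F)\text{ favors }P.\tag{3}$$

Rule (2) is immediate. For (3), suppose $t\in T(s,F)$ and $(t,K)\Vdash P$. By (1), $P$ is comeager in the nonempty open set $[t,F{}^\frown K]\subseteq[s,F]$. By Lemma 3, $P\cap[s,F]$ is not meager.

Conversely, suppose $P\cap[s,F]$ is not meager. Borel sets have the Baire property in every topological space [10, §8.F], so $P$ is comeager in some nonempty open subset of $[s,F]$. By (∗), some $t\in T(s,F)$ favors $P$.

In particular, every nonmeager Borel set is forced by some condition. Also, since $s\in T(s,F)$, the stem of a condition forcing $\neg P$ does not favor $P$.

## 3. Arithmetic reductions

Call a real $X$ *good* if $A\not\le_a X$ or $B\le_a X$.

For a relation $P(n,G)$, where $n$ is a number that may code a tuple, write

$$P_n=\{G:P(n,G)\},\qquad P^G=\{n:P(n,G)\}.$$

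**Lemma 4.** *Let $X$ be good and let $P(n,G)$ be arithmetic in $X$. There is a sequence of conditions $p_0,p_1,\dots$ such that:*

*(i) the sequence and the set $\{(i,n):p_i\Vdash P_n\}$ are arithmetic in $X$;*

*(ii) whenever $s$ favors $P_n$, some $p_i$ with stem $s$ forces $P_n$.*

*Proof.* Call $P$ *tame* if there are $Y\le_a X$ and a $\Pi^0_1(Y)$ predicate $\theta$ such that, for all $n$ and all conditions $(s,F)$,

$$(s,F)\Vdash P_n\iff\theta(n,s,F).$$

Here a tuple $F$ is presented by its length and the join of its entries. Nothing is required of $\theta$ on tuples that meet $E$.

*Step 1: the conclusion holds for tame $P$.* The set of $e$ such that $\Phi_e^{Y'}$ is a real outside $E$ is arithmetic in $X$. For if $A\not\le_a X$, the only member of $E$ recursive in $Y'$ is $0^\omega$. Otherwise $A,B\le_a X$, and membership in $E$ is arithmetic in $A\oplus B$.

Hence we can list, arithmetically in $X$, all conditions $p_0,p_1,\dots$ whose reals are recursive in $Y'$. Using $\theta$, we get (i).

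For (ii), suppose $(s,F)\Vdash P_n$, where $F$ has length $m$. Since $E$ is closed, $F$ has a clopen neighborhood $V$ in $(2^\omega)^m$ consisting of tuples of reals outside $E$. The class

$$\{K\in V:\theta(n,s,K)\}$$

is a $\Pi^0_1(Y)$ subset of $(2^\omega)^m$, and it contains $F$. Every nonempty such class has a member $K$ recursive in $Y'$, given by the leftmost path through a $Y$-recursive binary tree. Then $(s,K)$ is one of the $p_i$, and it forces $P_n$.

*Step 2: every $P$ arithmetic in $X$ is tame.* Such relations are generated from the $\Pi^0_1(X)$ relations by negation and universal number quantification.

If $P$ is $\Pi^0_1(X)$, write $P(n,G)\iff\forall\ell\,R(n,G{\restriction}\ell)$, where $R$ is recursive in $X$ and closed under shortening the stem. If $R(n,t)$ holds for all $t\in T(s,F)$, then $[s,F]\subseteq P_n$. If it fails for some such $t$, then the nonempty open set $[t,F]\subseteq[s,F]$ misses $P_n$. Thus

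$$(s,F)\Vdash P_n\iff\forall t\,\bigl(t\in T(s,F)\to R(n,t)\bigr).$$

The relation $t\in T(s,F)$ is recursive in its arguments, so $P$ is tame.

Universal quantification preserves tameness by (2).

Finally, suppose $P$ is tame. By Step 1, the set $S=\{(n,t):t\text{ favors }P_n\}$ is arithmetic in $X$. By (3),

$$(s,F)\Vdash\neg P_n\iff\forall t\,\bigl(t\in T(s,F)\to(n,t)\notin S\bigr).$$

The right side is $\Pi^0_1(S)$, so $\neg P$ is tame. ∎

**Proposition 5.** *Let $X$ be good.*

*(a) If $D\not\le_a X$, then $D\not\le_a X\oplus G$ for generic $G$.*

*(b) If $X\ll W$, then $X\oplus G\ll(W\oplus G)''$ for generic $G$.*

*Proof.* The sets arithmetic in $X\oplus G$ are the sets $P^G$, where $P$ ranges over the countably many relations arithmetic in $X$. So it suffices to treat one such $P$. Take $p_0,p_1,\dots$ from Lemma 4.

(a) Suppose the Borel set $\{G:P^G=D\}$ is not meager. Then some condition $(s,F)$ forces it. If $n\in D$, this condition forces $P_n$, so $s$ favors $P_n$. If $n\notin D$, it forces $\neg P_n$, so $s$ does not favor $P_n$. Hence

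$$D=\{n:s\text{ favors }P_n\}.$$

This set is arithmetic in $X$ by Lemma 4, a contradiction.

(b) Let $U_n=\bigcup\{[p_i]:p_i\Vdash P_n\}$. The union is countable, so $U_n\setminus P_n$ is meager.

The set $P_n\setminus U_n$ is meager too. Otherwise some $(s,F)$ forces both $P_n$ and $\neg U_n$. By Lemma 4(ii), some $p_i$ with stem $s$ forces $P_n$, and so $[p_i]\subseteq U_n$. Then $s$ favors $U_n$, contrary to (3).

Thus, for generic $G$ and all $n$,

$$n\in P^G\iff\exists i\,\bigl(p_i\Vdash P_n\ \text{ and }\ G\in[p_i]\bigr).$$

Since $X\ll W$, the real $W$ computes the sequence $(p_i)$ and the relation $p_i\Vdash P_n$. The relation $G\in[p_i]$ is therefore $\Pi^0_1(W\oplus G)$. So $P^G$ is $\Sigma^0_2(W\oplus G)$, and hence recursive in $(W\oplus G)''$. ∎

## 4. From arithmetic to hyperarithmetic reductions

A *chain above* $C$ is a sequence of reals

$$X_0\gg X_1\gg X_2\gg\cdots$$

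with $C\le_T X_n$ for all $n$.

The next lemma does not involve our topology, and its content is classical. Part (a) is the argument of Enderton and Putnam [3]. Part (b) combines Harrison's pseudohierarchies [6] with the Gandy–Kreisel–Tait theorem [4]. For descending sequences in general, see Steel [17].

We include a proof from four standard facts, valid for every real $C$. See [14, Chapters I–II] for the first three and [5] for the fourth.

- **(H1)** $D\le_h C$ iff $D$ is $\Delta^1_1(C)$ iff $D\le_T H^C_\nu$ for some notation $\nu\in\mathcal O^C$. Kleene's sets $H_\nu^C$ start with $C$ and take jumps at successors. At limits they take effective joins along $C$-recursive sequences of earlier notations.
- **(H2)** There is an arithmetic formula $\psi$ such that, for each $\nu\in\mathcal O^C$, the set $H^C_\nu$ is the unique real $Z$ satisfying $\psi(\nu,Z,C)$.
- **(H3)** The set of indices of $C$-recursive well-orderings of $\omega$ is not $\Sigma^1_1(C)$.
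- **(H4)** The Gandy–Harrington topology, whose basic open sets are the $\Sigma^1_1(C)$ classes, makes $2^\omega$ a Baire space.

**Lemma 6.**

*(a) If $(X_n)$ is a chain above $C$, then every set hyperarithmetic in $C$ is recursive in $X_0$.*

*(b) If $D_1,\dots,D_k\not\le_h C$, then there is a chain $(X_n)$ above $C$ such that no $D_j$ is arithmetic in any $X_n$.*

*Proof.* (a) We show by induction along $\mathcal O^C$ that $H^C_\nu\le_T X_n$ for all $n$. It suffices to show $H^C_\nu\le_a X_{n+1}$. This is immediate at the initial and successor steps.

At a limit, $H^C_\nu=\bigoplus_i H^C_{\nu_i}$ for a $C$-recursive sequence of earlier notations $\nu_i$. By (H2) and the induction hypothesis,

$$m\in H^C_{\nu_i}\iff\exists e\,\bigl(\Phi_e^{X_{n+1}}\text{ is a real }Z\text{ with }\psi(\nu_i,Z,C)\text{ and }m\in Z\bigr).$$

This relation of $m$ and $i$ is arithmetic in $X_{n+1}$, as required.

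(b) First we show that chains above $C$ exist. The relation $X\ll Y$ is $\Sigma^1_1$: it says that there is a sequence starting with $X$, each later term the jump of its predecessor, all of whose terms are recursive in $Y$.

Consider the $C$-recursive linear orders $\prec$ of $\omega$ for which there is a sequence of reals $Z_i\ge_T C$ with $Z_i\ll Z_j$ whenever $i\prec j$. Their indices form a $\Sigma^1_1(C)$ set. Every $C$-recursive well-ordering is among them, by transfinite recursion, since any countably many reals have a Turing upper bound. By (H3), some ill-founded order is among them too. A descending sequence in that order gives a chain.

So the codes of chains above $C$ form a nonempty $\Sigma^1_1(C)$ class.

Next, let $D\not\le_h C$ and fix $e$. We claim that $\mathcal N=\{Z:\Phi_e^Z=D\}$ is nowhere dense in the Gandy–Harrington topology. Let $\mathcal U$ be a nonempty $\Sigma^1_1(C)$ class. If $\mathcal U\subseteq\mathcal N$, then

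$$D(m)=i\iff\exists Z\in\mathcal U\ \ \Phi_e^Z(m)=i,$$

so $D$ is $\Delta^1_1(C)$, a contradiction. Hence for some $m$ the class

$$\{Z\in\mathcal U:\Phi_e^Z(m)\text{ diverges or differs from }D(m)\}$$

is nonempty. It misses $\mathcal N$, and it is $\Sigma^1_1(C)$ because it mentions only one bit of $D$. This proves the claim.

By (H4), some chain above $C$ computes none of the $D_j$. Delete its first term. Every set arithmetic in a remaining term is recursive in the original chain, so the shortened chain is as required. ∎

**Proof of Theorem 2.** Let $\le_r$ be the reducibility in question. Choose $A\in\mathbf a$ and $B\in\mathbf b$, and form the space $\mathcal G$. We will take $\mathbf g$ to be the degree of a generic $G$.

By Lemma 3, a generic $G$ satisfies $B\le_r A\oplus G$. It also lies outside the countable set of sequences whose degree is below some $\mathbf e_j$. Since $\mathcal G$ is a Baire space, it remains only to fix $C\in\mathbf c_i$ and $D\in\mathbf d_i$ and show that

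$$D\not\le_r C\oplus G\quad\text{for generic }G.$$

If $D\not\le_r B\oplus C$, replace $C$ by $B\oplus C$, which only strengthens this conclusion. We may therefore assume that

$$D\not\le_r C,\qquad\text{and either }A\not\le_r C\text{ or }B\le_T C.$$

*Arithmetic case.* The real $C$ is good, and Proposition 5(a) applies.

*Hyperarithmetic case.* By Lemma 6(b), choose a chain $(X_n)$ above $C$ such that $D\not\le_a X_0$ and, if $A\not\le_h C$, also $A\not\le_a X_n$ for all $n$. Every $X_n$ is good, since either $A\not\le_a X_n$ or $B\le_T C\le_T X_n$. By Proposition 5, a generic $G$ satisfies

$$D\not\le_a X_0\oplus G\qquad\text{and}\qquad X_{n+1}\oplus G\ll(X_n\oplus G)''\ \text{ for all }n.$$

The same sets are arithmetic in a real as in its double jump. Hence

$$(X_0\oplus G)''\gg(X_1\oplus G)''\gg(X_2\oplus G)''\gg\cdots$$

is a chain above $C\oplus G$. By Lemma 6(a), applied to $C\oplus G$, every set hyperarithmetic in $C\oplus G$ is recursive in $(X_0\oplus G)''$. The set $D$ is not, so $D\not\le_h C\oplus G$. ∎

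## 5. Proof of Theorem 1

We use the following special case of Theorem 2.

**(†)** *Let $\Gamma\subseteq\mathcal D$ be finite, and suppose that every member of $\Gamma$ above $\mathbf a$ is above $\mathbf b$. Then there is $\mathbf g$ with $\mathbf b\le\mathbf a\vee\mathbf g$ such that, for all $\mathbf c,\mathbf d\in\Gamma$,*

$$\mathbf g\not\le\mathbf c\qquad\text{and}\qquad(\mathbf d\le\mathbf c\vee\mathbf g\ \Rightarrow\ \mathbf d\le\mathbf c).$$

To obtain it, let the $\mathbf e_j$ list $\Gamma$, and let the $(\mathbf c_i,\mathbf d_i)$ list the pairs from $\Gamma$ with $\mathbf d_i\not\le\mathbf c_i$.

### Embeddings extend to end extensions

Let $N$ be a finite end extension of $M$, and let $f:M\to\mathcal D$ be an embedding. Start with the order-preserving extension

$$h(u)=f\Bigl(\bigvee\{m\in M:m\le u\}\Bigr)\qquad(u\in N).$$

We improve $h$ by finitely many *moves*. A move is specified by an upward closed subset $U$ of $N$ disjoint from $M$, and by degrees $\mathbf a,\mathbf b$ satisfying the hypothesis of (†) for $\Gamma=h[N]$. It takes $\mathbf g$ from (†) and replaces $h$ by

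$$h^+(u)=\begin{cases}h(u)\vee\mathbf g&\text{if }u\in U,\\ h(u)&\text{otherwise.}\end{cases}$$

The map $h^+$ still preserves order and extends $f$. A move creates no new inequalities: if $h^+(u)\le h^+(v)$, then $h(u)\le h(v)\vee\mathbf g$, and so $h(u)\le h(v)$.

*First we make $h$ an order embedding.* For $x\in M$ and $v\in N$, we already have that $x\not\le v$ implies $h(x)\not\le h(v)$. For each $x\in N\setminus M$ in turn, make a move with

$$U=\{u:u\ge x\},\qquad\mathbf a=\mathbf b=\mathbf 0.$$

This $U$ misses $M$ because $M$ is downward closed. If $x\not\le v$, then $\mathbf g\le h^+(x)$ while $\mathbf g\not\le h(v)=h^+(v)$. So $h^+(x)\not\le h^+(v)$. After these moves $h$ is an order embedding, and it remains one under further moves.

*Then we repair the joins.* Joins of elements of $M$ are already preserved. For each pair $x,y\in N$ not both in $M$, in turn, make a move with

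$$U=N\setminus M,\qquad\mathbf a=h(x)\vee h(y),\qquad\mathbf b=h(x\vee y).$$

The hypothesis of (†) holds: if $\mathbf a\le h(v)$, then $x,y\le v$, so $\mathbf b\le h(v)$. Since $\mathbf a\le\mathbf b\le\mathbf a\vee\mathbf g$,

$$h^+(x)\vee h^+(y)=\mathbf a\vee\mathbf g=\mathbf b\vee\mathbf g=h^+(x\vee y).$$

Any equation $h(u)\vee h(v)=h(u\vee v)$ that held before this move still holds after it. If $u,v\in M$, neither side changes, and otherwise $\mathbf g$ is joined to both sides. So the final $h$ is a USL embedding of $N$ extending $f$.

### The converse

A finite USL $M$ is a lattice, so (IS) gives an isomorphism $f$ of $M$ onto an initial segment of $\mathcal D$. That segment has a greatest element and so is closed under joins in $\mathcal D$. Thus $f$ is a USL embedding.

Suppose an embedding $h$ of $N$ extends $f$, and let $u\le m\in M$. Then $h(u)\le f(m)$, so $h(u)\in f[M]$. Since $h$ is injective, $u\in M$. So $N$ is an end extension of $M$. This proves (a).

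### Decidability

By taking negations, it suffices to decide sentences $\forall\bar x\,\exists\bar y\,\varphi(\bar x,\bar y)$ with $\varphi$ quantifier-free. We claim that such a sentence holds in $\mathcal D$ exactly when the following is true.

> For every USL $M$ with a generating tuple $\bar u$ of length $|\bar x|$, there is an end extension $N$ of $M$, generated by $\bar u$ and a tuple $\bar v$ of length $|\bar y|$, such that $N\models\varphi(\bar u,\bar v)$.

Tuples may contain repetitions. A USL with $k$ generators has at most $2^k$ elements, so this criterion can be checked by a finite search.

Suppose the criterion holds. Given degrees $\bar u$, apply it to the sub-USL $M$ that they generate. By (a), the inclusion of $M$ in $\mathcal D$ extends to an embedding of $N$, and the images of $\bar v$ are the required witnesses.

Conversely, suppose the sentence holds in $\mathcal D$. Given $M$ and $\bar u$, identify $M$ with an initial segment of $\mathcal D$ by (IS), and choose witnesses $\bar v$ in $\mathcal D$. The sub-USL $N$ generated by $\bar u$ and $\bar v$ is an end extension of $M$ and satisfies $\varphi(\bar u,\bar v)$. This proves (b). ∎
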